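\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Parametrized series of simple fusion rings of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 46L37}
\keywords{fusion rings, simple integral fusion rings}

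\begin{abstract}
It has been asked whether there are infinitely many simple integral fusion rings of rank $4$, and whether there are infinitely many noncommutative simple fusion rings of rank $6$. We answer the second question affirmatively and show that the answer to the first is affirmative in every rank $r\ge 4$. The simple integral rings can be taken noncommutative for $r=10$, $r=12$ and all $r\ge14$. In all large ranks they can have any prescribed rational algebra with positive involution as a direct factor.
\end{abstract}
\maketitle

\section{Introduction}

The isomorphism classes of simple objects of a fusion category, for instance the even bimodules of a finite depth subfactor, span a \emph{fusion ring}. This is a ring $R$ with the following structure:
\begin{itemize}
\item a finite $\Z$-basis $B$ containing $1$, whose cardinality is the \emph{rank};
\item fusion rules $bc=\sum_{a\in B}N_{b,c}^a\,a$ with integers $N_{b,c}^a\ge0$;
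\item an involutive anti-automorphism $*$ which permutes $B$ and satisfies $N_{b,c^*}^1=\delta_{b,c}$.
\end{itemize}
Exactly one ring homomorphism $\FP\colon R\to\R$ is positive on $B$ \cite[\S3.3]{EGNO}. One calls $R$ \emph{integral} if $\FP$ takes values in $\Z$. One calls it \emph{simple} if $\{1\}$ and $B$ are the only $*$-invariant subsets of $B$ which contain $1$ and span a subring. The character ring of a finite simple group has both properties.

A category imposes strong conditions on its ring. In each rank there are only finitely many integral fusion categories over $\C$, and all irreducible representations of a Grothendieck ring are defined over cyclotomic fields \cite[Proposition 8.38, Corollary 8.53]{ENO}. It is natural to ask how much of this rigidity is already forced by the three axioms above, once simplicity rules out rings built by extension.

Two test questions have come out of the computer classifications. The first was asked by Palcoux \cite{P}: are there infinitely many simple integral fusion rings of rank $4$? Alekseyev, Bruns, Dong and Palcoux \cite{ABDP} report $1121$ of them with global dimension at most $10^9$, without a visible pattern. They expect infinitely many. They also note that this would give infinitely many integral fusion rings in each rank $\geq4$, but by an extension which destroys simplicity. Infinite families of simple integral fusion rings with growing rank were found by Liu, Palcoux and Ren \cite{LPR}; these are commutative. The second question is posed in \cite{ABDP}: are there infinitely many noncommutative simple fusion rings of rank $6$? Three were found by Vercleyen and Slingerland \cite{VS}.

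In this paper we deal with both questions, in a stronger form. An involution of a finite-dimensional $\Q$-algebra is \emph{positive} if $aa^*$ has positive trace in the regular representation for all $a\ne0$. We write $R_\Q=R\otimes\Q$, and we count fusion rings up to isomorphism.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] For every $r\ge4$ there are infinitely many simple integral fusion rings of rank $r$.
\item[(b)] There are infinitely many noncommutative simple fusion rings of rank $6$.
\item[(c)] For $r=10$, $r=12$ and every $r\ge14$ there are infinitely many noncommutative simple integral fusion rings of rank $r$.
\item[(d)] Let $A$ be a finite-dimensional $\Q$-algebra with a positive involution. For every sufficiently large $r$ there are infinitely many simple integral fusion rings $R$ of rank $r$ such that $R_\Q\cong A\times C$ with $C$ commutative.
\end{itemize}
\end{theorem}

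The ranks $4$ and $6$ in (a) and (b) cannot be lowered \cite{ABDP}. The hypothesis in (d) is necessary, by Lemma \ref{basic}. So matrix algebras of all sizes, all totally real fields and all CM fields occur as factors of simple integral fusion rings. We have not found a noncommutative simple integral fusion ring in the literature. Rank four has recently been studied in detail by Dong, Palcoux and Plessis \cite{DPP1,DPP2}, and we claim no priority for the single case $r=4$ of (a).

The method comes from Asaeda and Haagerup \cite{AH}. To obtain fusion rules on Haagerup's series of graphs, they place an orthonormal basis inside a direct sum of matrix algebras, with a trace given by spectral weights. Associativity and Frobenius reciprocity are then automatic, and integrality comes down to the periodic residues of a linear recurrence. In their series a $2\times2$ block persists while the commutative part grows. We keep the rank fixed instead. We freeze all blocks except an ideal of dimension two or three, and let the multiplication on that ideal move. In dimension three, requiring a rational character leads to a hyperbola whose integer points obey a Fibonacci recurrence. Periodicity then gives integrality, and growth gives positivity and simplicity.

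Section \ref{deform} contains this deformation and a criterion for it to produce a series of simple integral fusion rings. In Section \ref{exist} we construct rings to which the criterion applies, and prove Theorem \ref{main}.

\section{Integrality and positivity of the deformed fusion rules}\label{deform}

The rings from which we start will be allowed to have negative structure constants. Positivity appears only far out in the series.

\subsection{Signed fusion rings}

\begin{definition}
Let $f\ge1$ be an integer. A \emph{signed fusion ring of level $f$} is a ring $S$ with a finite $\Z$-basis $B\ni1$ and an involutive anti-automorphism $*$ permuting $B$, such that
\[
\tau(bc^*)=f\,\delta_{b,c}\qquad(b,c\in B\setminus\{1\}).
\]
Here $\tau$ denotes the coefficient of $1$. If no level is mentioned, it is $1$. A \emph{character} is a unital ring homomorphism $S\to\Z$.
\end{definition}

Let $S$ be a signed fusion ring. Then $\tau$ is a trace, and $B$ is orthonormal for $\ip{a}{a'}=\tau(aa'^*)$. We write $a_b=\ip ab$ for $a\in S_\Q$ and $b\in B$. Note that
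\begin{equation}\label{frob}
\ip{aa'}{a''}=\ip{a'}{a^*a''}=\ip{a}{a''a'^*}.
\end{equation}
If $b\neq1$, replacing $b$ and $b^*$ by $-b$ and $-b^*$ gives another basis of the same kind. We call this a \emph{change of sign}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Every two-sided ideal $U$ of $S_\Q$ is a direct factor. Its unit $e$ is self-adjoint, multiplication by $e$ is the orthogonal projection onto $U$, and $*$ is a positive involution of $U$.
\item[(b)] For a character $\chi$ put $c_\chi=\sum_b\chi(b)b$ and $f_\chi=\sum_b\chi(b)^2$. Then $c_\chi^*=c_\chi$ and $ac_\chi=c_\chi a=\chi(a)c_\chi$ for all $a$. Thus $e_\chi=c_\chi/f_\chi$ is a central idempotent with $\tau(e_\chi)=1/f_\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{frob}, $U^\perp$ is a two-sided ideal, so $S_\Q=U\times U^\perp$. Multiplication by $e$ is then an orthogonal projection, so $e^*=e$. The adjoint of left multiplication by $a\in U$ is left multiplication by $a^*$, which gives positivity.

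(b) By \eqref{frob}, $\ip{ac_\chi}{b}=\chi(a^*b)$, so $ac_\chi=\chi(a^*)c_\chi$. Applying $\chi$ gives $\chi(a)=\chi(a^*)$. Hence $c_\chi^*=c_\chi$, and the rest follows.
\end{proof}

The integer $f_\chi$ is the \emph{codegree} of $\chi$.

\subsection{Fusion rules on $S\oplus\Z\rho$}

\begin{definition}
A \emph{frame} $(S,U,v)$ consists of a signed fusion ring $S$, a two-dimensional two-sided ideal $U\subset S_\Q$, and a self-adjoint element $v\in S\cap U$ such that $\tau(v)=0$ and $v_b>0$ for all $b\in B\setminus\{1\}$.
\end{definition}

Fix a frame. Let $e$ be the unit of $U$ and put $W=(1-e)S_\Q$. The elements $e,v$ are an orthogonal basis of $U$. Define $n,\Delta,\mu_0,D$ by
\begin{equation}\label{data}
n=\tau(v^2),\qquad v^2=\Delta e+\mu_0v,\qquad D=\Delta-n .
\end{equation}
These are integers, because $v$ is integral over $\Z$. Applying $\tau$ gives $\Delta\tau(e)=n$. By Lemma \ref{basic}(a),
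\begin{equation}\label{proj}
be=\tfrac1n\,(\Delta e_b\,e+v_b\,v)\qquad(b\in B).
\end{equation}

Let $h$ be an integer. To a pair of integers $(s,t)$ we attach
\begin{equation}\label{param}
\begin{gathered}
k=\frac tn,\qquad L=Ds,\qquad \mu=(\Delta+D)s-ht,\qquad m=(\Delta+n)k-hs,\\
M=\frac{\mu-\mu_0}{n^2},\qquad \ell=\frac{\Delta e+Lv}{n}.
\end{gathered}
\end{equation}
We call $(s,t)$ \emph{admissible} for $h$ if
\begin{equation}\label{conic}
t^2-hst+Ds^2=-1
\end{equation}
and
\begin{equation}\label{cong}
k\in\Z,\qquad M\in\Z,\qquad \ell\in S.
\end{equation}
The conditions \eqref{cong} depend only on $(s,t)$ modulo $n^2$.

\begin{lemma}\label{ring}
Let $(s,t)$ be admissible. Then $R=S\oplus\Z\rho$, with $\rho^*=\rho$, is a signed fusion ring for the product given on $b,c\in B$ by
\begin{equation}\label{rules}
\begin{aligned}
b\circ c&=bc+v_bv_c\,(Mv+k\rho),\\
b\circ\rho=\rho\circ b&=kv_b\,v+\ell_b\,\rho,\\
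\rho\circ\rho&=\ell+m\rho .
\end{aligned}
\end{equation}
Moreover $R_\Q\cong W\times\widetilde U$ with $\widetilde U$ commutative, and $R$ has a character $d$ with
\begin{equation}\label{dims}
d(b)=\ell_b+sv_b,\qquad d(\rho)=\Delta k.
\end{equation}
\end{lemma}

\begin{proof}
Give $\widetilde U=\Q e\oplus\Q v\oplus\Q\rho$ the commutative product with unit $e$ and
\begin{equation}\label{small}
\begin{aligned}
v\circ v&=\Delta e+\mu v+kn^2\rho,\\
v\circ\rho&=knv+L\rho,\\
\rho\circ\rho&=\tfrac1n(\Delta e+Lv)+m\rho .
\end{aligned}
\end{equation}
This product is associative if and only if $(v\circ v)\circ\rho=v\circ(v\circ\rho)$ and $(v\circ\rho)\circ\rho=v\circ(\rho\circ\rho)$. On expansion, each of these reduces to the single equation
\[
\Delta+\mu L+kn^2m-k^2n^3-L^2=0 .
\]
By \eqref{param} the left side equals $\Delta(1+Ds^2-hst+t^2)$, which vanishes by \eqref{conic}.

Identify the algebra $W\times\widetilde U$ with the vector space $S_\Q\oplus\Q\rho$. Its unit is $(1-e)+e=1$. The map which is $*$ on $W$ and the identity on $\widetilde U$ is an anti-automorphism permuting $B\cup\{\rho\}$. By \eqref{proj},
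\[
b\circ c-bc=\frac{v_bv_c}{n^2}(v\circ v-v^2),\qquad
b\circ\rho=\frac1n(\Delta e_b\,\rho+v_b\,v\circ\rho).
\]
This gives \eqref{rules}. The coefficients are integers by \eqref{cong}. Since $\tau(v)=0$ and $\tau(\ell)=1$, the coefficient of $1$ in each product is the required one.

Finally, the assignment $e\mapsto1$, $v\mapsto\Delta s$, $\rho\mapsto\Delta k$ respects \eqref{small}. For the second relation this is the identity $\Delta=n+D$, and for the other two it is \eqref{conic}. Extend it by zero on $W$. By \eqref{proj} its value at $b$ is $(\Delta e_b+\Delta sv_b)/n=\ell_b+sv_b$.
\end{proof}

\subsection{Positivity along a Fibonacci series}

\begin{proposition}\label{series}
Let $(S,U,v)$ be a frame with $D>0$, and let $h$ be an integer with $h^2-4D=5$. Suppose that there is an admissible pair $(s_0,t_0)$ with $s_0>0$, and that $X^2-hX+D$ has a root $x>0$ with
\begin{equation}\label{window}
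\frac{nD}{\Delta}<x^2<\Delta .
\end{equation}
Then there are infinitely many simple integral fusion rings $R$ of rank $|B|+1$ such that $R_\Q$ is the product of $W$ and a commutative algebra.
\end{proposition}

\begin{proof}
Let $x'$ be the other root. Then $\Z+\Z x=\Z[\varphi]$, where $\varphi=(1+\sqrt5)/2$, and \eqref{conic} says that $(t-xs)(t-x's)=-1$. Let $\varepsilon<1$ be a power of $\varphi^{-2}$ which is congruent to $1$ modulo $n^2$. It has norm $1$. Define integers $s_j,t_j$ by
\[
t_j-xs_j=\varepsilon^j(t_0-xs_0)\qquad(j\ge0).
\]
They satisfy \eqref{conic} and are congruent to $s_0,t_0$ modulo $n^2$. Hence every $(s_j,t_j)$ is admissible.

We have
\[
(x-x')s_j=\varepsilon^{-j}(t_0-x's_0)-\varepsilon^j(t_0-xs_0).
\]
By \eqref{conic}, $t_0/s_0$ lies strictly between $x$ and $x'$, so $t_0-x's_0$ has the sign of $x-x'$. Therefore $s_j\to+\infty$ and $t_j/s_j\to x$. Using $hx=x^2+D$, we find that along the sequence
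\[
\frac ks\to\frac xn,\qquad \frac{\ell_b}{s}\to\frac{Dv_b}{n},\qquad
\frac Ms\to\frac{\Delta-x^2}{n^2},\qquad \frac ms\to\frac{\Delta x^2-nD}{nx}.
\]
For $b\ne1$ these limits are all positive, by \eqref{window}.

It follows from \eqref{rules} that, for large $j$, every structure constant whose three indices differ from $1$ is strictly positive. So $R$ is a fusion ring. It is simple, because the square of any basis element other than $1$ contains all such basis elements. The character \eqref{dims} is positive on the basis, so it is $\FP$, and $R$ is integral. Since $\FP(\rho)=\Delta k\to\infty$, infinitely many isomorphism classes occur.
\end{proof}

\section{Existence of the series}\label{exist}

\subsection{Frames from pairs of characters}

We call two characters $\chi,\chi'$ of a signed fusion ring \emph{separated} if $\chi(b)\ne\chi'(b)$ for all $b\in B\setminus\{1\}$, and $B\neq\{1\}$. Then
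\[
U=\Q e_\chi\oplus\Q e_{\chi'},\qquad v=c_\chi-c_{\chi'}=f_\chi e_\chi-f_{\chi'}e_{\chi'}
\]
define a frame, after changes of sign. Its data are
\begin{equation}\label{pairdata}
n=f_\chi+f_{\chi'},\quad \Delta=f_\chi f_{\chi'},\quad \mu_0=f_\chi-f_{\chi'},\quad \Delta e=f_{\chi'}c_\chi+f_\chi c_{\chi'} .
\end{equation}

\begin{proposition}\label{consecutive}
Suppose that $S$ has separated characters with codegrees $p$ and $p+1$, where $p\ge5$. Then Proposition \ref{series} applies to the associated frame.
\end{proposition}

\begin{proof}
With $f_\chi=p$ and $f_{\chi'}=p+1$ we have
\[
n=2p+1,\qquad \Delta=p^2+p,\qquad D=p^2-p-1,\qquad \mu_0=-1.
\]
Take $h=2p-1$, so that $h^2-4D=5$. The pair $(s,t)=(2,2p+1)$ satisfies \eqref{conic}, and it gives
\[
k=1,\qquad M=0,\qquad \ell=(p-1)c_\chi-(p-2)c_{\chi'}.
\]
So it is admissible. The root $x=p-\varphi$ satisfies $x^2<\Delta$. For $p\ge5$ it also satisfies $x^2>2p+1=n>nD/\Delta$.
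\end{proof}

To adjust codegrees we use a signed version of a familiar extension, which underlies near-group and near-integral fusion rings; compare \cite{DS} and \cite[\S2]{ABDP}.

\begin{lemma}\label{graft}
Let $\chi$ be a character of a signed fusion ring $S$. Let $T$ be a signed fusion ring of level $f_\chi$, with basis $1,z_1,\dots,z_N$. Then there is a signed fusion ring $S'$ with basis $B\cup\{z_1,\dots,z_N\}$ and
\[
S'_\Q=(1-e_\chi)S_\Q\times T_\Q .
\]
Each character $\psi$ of $T$ gives a character of $S'$ equal to $\chi$ on $B$ and to $\psi$ on the $z_i$. Each character $\chi'\ne\chi$ of $S$ extends to $S'$ with value $0$ on the $z_i$.
\end{lemma}

\begin{proof}
Embed $S$ by $a\mapsto((1-e_\chi)a,\chi(a)1)$, and identify $z_i$ with $(0,z_i)$. Then $bz_i=z_ib=\chi(b)z_i$, and $c_\chi$ becomes $(0,f_\chi1)$. Hence $z_iz_j^*$ equals $\delta_{ij}c_\chi$ plus an integer combination of $z_1,\dots,z_N$. Since $\tau(c_\chi)=1$, the span of $B$ and the $z_i$ is a signed fusion ring. The characters are read off from the product decomposition.
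\end{proof}

For a positive divisor $\delta$ of $f_\chi$ we may take $T=\Z[z]/\big((z-\delta)(z+f_\chi/\delta)\big)$, with $z^*=z$ and $\psi(z)=\delta$. We call this a \emph{$\delta$-step at $\chi$}, and keep the names $\chi,\chi'$ for the extended characters. Such a step raises the rank by $1$ and $f_\chi$ by $\delta^2$. It leaves $f_{\chi'}$ unchanged, it keeps a separated pair separated, and it changes $W$ only by a factor $\Q$.

\begin{cor}\label{large}
Suppose that $S$ has separated characters $\chi,\chi'$, and put $W=(1-e_\chi-e_{\chi'})S_\Q$. For all sufficiently large $r$ there are infinitely many simple integral fusion rings $R$ of rank $r$ such that $R_\Q$ is the product of $W$ and a commutative algebra.
\end{cor}

\begin{proof}
By $1$-steps we can reach the codegrees $p,p+1$ for every large $p$. Raising $p$ by $1$ raises the rank by $2$. So Proposition \ref{consecutive} gives all large $r$ of one parity. For the other parity, first make $f_\chi$ even, using a $1$-step if necessary, and apply one $2$-step at $\chi$. This step changes the parity of the rank minus $f_\chi+f_{\chi'}$, which $1$-steps preserve.
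\end{proof}

\subsection{The commutative series}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The group ring of $\Z/2\Z$ has rank $2$ and two separated characters $\chi,\chi'$, both of codegree $2$.

\smallskip\noindent
\emph{Case 1: $r\ge6$ is even.} A $2$-step at each character gives rank $4$ and codegrees $6,6$. A $1$-step gives rank $5$ and codegrees $6,7$. Each further pair of $1$-steps, one at each character, raises the rank by $2$ and keeps the codegrees consecutive. Now apply Proposition \ref{consecutive}.

\smallskip\noindent
\emph{Case 2: $r\ge7$ is odd.} Three $1$-steps at $\chi$ and a $2$-step at $\chi'$ give rank $6$ and codegrees $5,6$. Continue as in Case 1.

\smallskip\noindent
\emph{Case 3: $r=5$.} A $2$-step and then a $1$-step at $\chi$ give rank $4$, with $f_\chi=7$ and $f_{\chi'}=2$. By \eqref{pairdata},
\[
n=9,\qquad \Delta=14,\qquad D=5,\qquad \mu_0=5.
\]
For $h=5$ the pair $(s,t)=(5,18)$ satisfies \eqref{conic} and gives $k=2$, $M=0$ and $\ell=3c_\chi-2c_{\chi'}$. The root $x=(5+\sqrt5)/2$ has $45/14<x^2<14$. So Proposition \ref{series} applies.

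\smallskip\noindent
\emph{Case 4: $r=4$.} Let $S$ be the commutative ring with self-adjoint basis $1,X,Y$ and
\[
X^2=1+6X+3Y,\qquad XY=3X+4Y,\qquad Y^2=1+4X .
\]
This is the ring $K(3,4,6,0)$ of \cite[\S3.1]{O}. It has the character $\psi(X)=2$, $\psi(Y)=-3$, of codegree $14$. Take $U=(1-e_\psi)S_\Q$ and $v=3X+2Y$. Then
\[
14e=13-2X+3Y,\qquad v^2=13+106X+75Y=14e+36v .
\]
Thus $n=13$, $\Delta=14$, $D=1$ and $\mu_0=36$. For $h=3$ the pair $(s,t)=(5,13)$ satisfies \eqref{conic} and gives $k=1$, $M=0$ and $\ell=1+X+Y$. The root $x=(3+\sqrt5)/2$ has $13/14<x^2<14$. So Proposition \ref{series} applies.
\end{proof}

\begin{remark}
In Case 4 the pair $(5,13)=(F_5,F_7)$ of Fibonacci numbers gives the ring with dimensions $1,11,14,16$. This is the smallest example in \cite{ABDP}. The admissible pair $(F_{33},F_{35})$ gives the dimensions $1$, $7591399$, $9937270$, $11387098$, far outside the range searched there.
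\end{remark}

\subsection{The noncommutative series}

For $M\in\Z$ let $\Z[\theta]$ be the quadratic ring defined by
\begin{equation}\label{theta}
\theta^2=7\theta-3+M(8\theta-4).
\end{equation}
Let $S_M\subset M_2(\Z)\times\Z[\theta]$ be the span of $1$ and
\begin{gather*}
x_1=\big(\mat{-1}110,\ \theta\big),\qquad
x_2=\big(\mat{-1}{-1}{-1}0,\ \theta\big),\qquad
x_3=\big(\mat100{-1},\ 2\theta-1\big),\\
y=\big(\mat01{-1}1,\ \theta-1\big),\qquad
y^*=\big(\mat0{-1}11,\ \theta-1\big).
\end{gather*}
The involution transposes the first coordinate. Realizations of this shape are used in \cite{AH}, and for table algebras of rank $6$ in \cite{HMX}. Let $\pi_0,\pi_1$ be the additive maps which send $(Z,\alpha+\beta\theta)$ to $\alpha$ and to $\alpha+\beta$, and let $\tr$ be the trace of $Z$.

\begin{lemma}\label{six}
For every $M\in\Z$, the lattice $S_M$ is a noncommutative signed fusion ring of rank $6$, with $\tau=\frac14(\tr+\pi_0+\pi_1)$. For $M\ge1$ it is a simple fusion ring.
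\end{lemma}

\begin{proof}
The matrices span $M_2(\Q)$, and $S_M$ contains
\begin{equation}\label{ws}
w_0=1-x_3-y-y^*=(0,4-4\theta),\qquad w_1=1+x_1+x_2+x_3=(0,4\theta).
\end{equation}
So the six elements are linearly independent. The functional $\frac14(\tr+\pi_0+\pi_1)$ is $1$ on the unit and $0$ on the other five.

For $M=0$, multiplying in each coordinate gives
\begin{align*}
x_1^2&=1+x_2+2x_3+y+y^*, & x_3^2&=1+3x_1+3x_2+6x_3+3y+3y^*,\\
x_1x_2&=x_1+x_2+2x_3+y, & x_3y&=2x_1+x_2+3x_3+y+y^*,\\
x_1x_3&=2x_1+2x_2+3x_3+y+2y^*, & y^2&=x_1+x_2+x_3+y,\\
x_1y&=x_1+x_2+x_3+y+y^*, & yy^*&=1+x_1+x_3+y+y^*,\\
x_1y^*&=x_1+2x_3+y.
\end{align*}
Conjugation by $\mat100{-1}$ is an automorphism which fixes $x_3$ and exchanges $x_1$ with $x_2$ and $y$ with $y^*$. Together with $*$, it produces all $25$ products from these nine. Hence $S_0$ is a fusion ring.

Put $v=x_1+x_2+2x_3+y+y^*=(0,8\theta-4)$. The coefficient of $\theta$ in each basis element $b$ is $v_b$. By \eqref{theta}, the product of $b$ and $c$ in $S_M$ is therefore their product in $S_0$ plus $Mv_bv_c\,v$. As $v_1=0$, the ring $S_M$ is a signed fusion ring. For $M\ge1$ all its structure constants with indices different from $1$ are positive, so it is a simple fusion ring. Finally $x_1x_2-x_2x_1=y-y^*\ne0$.
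\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $M\ge1$ the largest structure constant of $S_M$ is $N_{x_3,x_3}^{x_3}=6+8M$. So these rings are pairwise nonisomorphic.
\end{proof}

The maps $\pi_0$ and $\pi_1$ are never characters of $S_M$. For $M=-2$, however, $\theta^2=5-9\theta$, so they are multiplicative modulo $5$. This lets us turn them into characters of a larger ring.

\begin{lemma}\label{eight}
The ring
\[
S=\{(a,i,j)\in S_{-2}\times\Z\times\Z:\ i\equiv\pi_0(a),\ j\equiv\pi_1(a)\pmod5\},
\]
with the involution of $S_{-2}$ in the first coordinate, is a signed fusion ring of rank $8$. The coordinates $i$ and $j$ are separated characters, both of codegree $5$.
\end{lemma}

\begin{proof}
For $a\in S_{-2}$ put $\hat a=(a,\pi_0(a),\pi_1(a))$. With $w_0,w_1$ as in \eqref{ws}, put
\[
\rho_0=(-w_0,1,0),\qquad \rho_1=(-w_1,0,1).
\]
Then $\rho_0+\hat w_0=(0,5,0)$ and $\rho_1+\hat w_1=(0,0,5)$. So $\rho_0$, $\rho_1$ and the six elements $\hat b$ form a $*$-invariant basis of $S$ containing $1$. Define
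\[
\hat\tau(a,i,j)=\tfrac14\tr(a)+\tfrac1{20}\big(\pi_0(a)+\pi_1(a)\big)+\tfrac15(i+j).
\]
Since $\pi_0+\pi_1$ takes the value $1$ on both $\theta$ and $\theta^2$, we have
\[
(\pi_0+\pi_1)(aa')=\pi_0(a)\pi_0(a')+\pi_1(a)\pi_1(a')\qquad(a,a'\in S_{-2}).
\]
From this and $\frac1{20}+\frac15=\frac14$ we get $\hat\tau(\hat b\,\hat c^*)=\tau(bc^*)=\delta_{b,c}$. Similarly, for $\nu=0,1$,
\[
\hat\tau(\hat b\rho_\nu)=\big(-\tfrac4{20}+\tfrac15\big)\pi_\nu(b)=0,\qquad
\hat\tau(\rho_\nu^2)=\tfrac{16}{20}+\tfrac15=1,\qquad \hat\tau(\rho_0\rho_1)=0 .
\]
Thus the basis is orthonormal, and $\hat\tau$ is the coefficient of $1$. On the basis $1,\hat x_1,\hat x_2,\hat x_3,\hat y,\hat y^*,\rho_0,\rho_1$ the two characters take the values
\[
(1,0,0,-1,-1,-1,1,0)\qquad\text{and}\qquad(1,1,1,1,0,0,0,1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Start from the ring of Lemma \ref{eight}, for which $W$ has $M_2(\Q)$ as a factor. A $1$-step gives rank $9$ and codegrees $5,6$. Adding pairs of $1$-steps and applying Proposition \ref{consecutive}, we obtain all even $r\ge10$.

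From the ring of rank $9$, a $2$-step at the character of codegree $6$ and four $1$-steps at the other one give rank $14$ and codegrees $9,10$. In the same way we obtain all odd $r\ge15$.
\end{proof}

\subsection{Series with a prescribed factor}

We use a consequence of the Hasse--Minkowski theorem \cite[Chapter IV]{Se}. A positive definite rational quadratic space of dimension at least $4$ represents every positive rational number. Hence a positive definite space of dimension $N$ embeds isometrically into any positive definite space of dimension at least $N+3$.

\begin{lemma}\label{rational}
Let $A$ be a finite-dimensional $\Q$-algebra with a positive involution. For some integer $q\ge2$ there is a signed fusion ring $T$ of level $q^2$ with $T_\Q\cong A\times C$, where $C$ is commutative. Moreover $T$ has a character $\psi$ which is zero on $A$ and nonzero on every basis element.
\end{lemma}

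\begin{proof}
Let $\tau_A$ be a positive rational multiple of the regular trace with $\tau_A(1_A)<1$. Positivity implies that $A$ is semisimple, so $\tau_A(a^*)=\tau_A(a)$. Thus $\ip a{a'}=\tau_A(aa'^*)$ is an inner product for which $*$ is an isometry. We denote the $\pm1$-eigenspaces of an involution by subscripts $\pm$.

Take a rational space $V$ with an orthonormal basis $\xi_0,\dots,\xi_N$ and an involution permuting this basis and fixing $\xi_0$, such that
\[
\dim V_-=\dim A_-+3,\qquad \dim V_+\ge\dim A_++5 .
\]
Put $w=\xi_1+\dots+\xi_N\in V_+$. Embed $A_-$ isometrically in $V_-$. Embed the orthogonal sum $A_+\oplus\Q e_C$ isometrically in $V_+\cap w^\perp$, where $e_C$ is a new vector with $\ip{e_C}{e_C}=1-\tau_A(1_A)$. The vector $1_A+e_C$ has length $1$. After a reflection of $V_+\cap w^\perp$ we may assume that it equals $\xi_0$.

Put $C=A^\perp$. Then $\dim C_-=3$ and $\dim C_+\ge5$, and $C_+$ contains the orthogonal vectors $w$ and $e_C$. For all but finitely many $\lambda\in\Q$, the vector $w+\lambda e_C$ has no zero coordinate. Fix such a $\lambda\neq0$, and let $u_0$ be the orthogonal projection of $e_C$ onto the line through $w+\lambda e_C$. Then $u_0\ne0$ and $u_0\ne e_C$. Next project $e_C-u_0$ onto a line in $C_+\cap u_0^\perp$ which is neither parallel nor orthogonal to it, and continue until one dimension remains. We obtain an orthogonal basis $u_0,u_1,u_2,\dots$ of $C_+$ whose sum is $e_C$.

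Let $\eta_1,\eta_2,\eta_3$ be an orthogonal basis of $C_-$. Make $C$ a commutative algebra by declaring the $u_j$ to be orthogonal idempotents and putting, for $j=1,2,3$,
\[
u_j\eta_j=\eta_j,\qquad \eta_j^2=-\frac{\ip{\eta_j}{\eta_j}}{\ip{u_j}{u_j}}\,u_j .
\]
All other products of distinct basis vectors are zero. Then $V=A\times C$ is an algebra with involution and with unit $\xi_0$. By construction, $\tau=\ip\cdot{\xi_0}$ satisfies $\tau(aa'^*)=\ip a{a'}$ on $V$. The map $\psi(a)=\ip a{u_0}/\ip{u_0}{u_0}$ is a homomorphism $V\to\Q$. It is zero on $A$ and nonzero on every $\xi_i$.

Let $q\ge2$ be a common denominator of the numbers $\psi(\xi_i)$ and of the structure constants of $V$ in the basis $(\xi_i)$. Then $1,q\xi_1,\dots,q\xi_N$ span the required ring $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $T$, $q$ and $\psi$ be as in Lemma \ref{rational}. Apply $q^2-2$ $1$-steps at one character $\chi$ of the group ring of $\Z/2\Z$. This gives a commutative signed fusion ring with separated characters $\chi,\chi'$ and $f_\chi=q^2$. Attach $T$ at $\chi$ by Lemma \ref{graft}. In the resulting ring the characters coming from $\psi$ and $\chi'$ are separated, since on the new basis elements the first is nonzero and the second is zero. Both vanish on $A$, and the associated algebra $W$ is the product of $A$ and a commutative algebra. Corollary \ref{large} completes the proof.
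\end{proof}

\begin{remark}
In each rank, all but finitely many of the rings in (a), (c) and (d) have no categorification over $\C$, by the finiteness theorem of \cite{ENO} recalled in the introduction. So that theorem, like cyclotomicity, does not follow from the fusion ring axioms, even for simple integral rings. We do not claim that the ranks in (c) are optimal. In particular, we have not decided whether there are infinitely many noncommutative simple integral fusion rings of rank $7$, $8$, $9$, $11$ or $13$.
\end{remark}

\end{document}
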